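\documentclass{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lrd}{\operatorname{lrd}}
\newcommand{\crd}{\operatorname{crd}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the Pinto--Sullivan theorems on grids and solenoid functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pinto and Sullivan classified smooth expanding maps of the circle by their
solenoid functions, and read from these functions the best smoothness available
in a conjugacy class. Most of their proof goes into recovering the smoothness of
a homeomorphism $h$ from its cross ratio distortion on one grid. We replace that
part by a single lemma: a discrete version of $1/\sqrt{h'}$ is locally affine, up
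to a relative error of the order of the cross ratio distortion. Summing a
geometric series then gives all the degrees of differentiability at once, up to
the endpoints of the interval. We deduce the classification and the smoothness
table in every degree. One endpoint case of the original table is false; we give
a counterexample and prove the correct statement, which involves the Zygmund
class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $d\ge2$. Lay intervals end to end, and record the ratios
$s(1),s(2),\ldots$ of consecutive lengths. This sequence belongs to the space
$A(d)$ when
\begin{enumerate}
\item[(i)] for some $0<\mu<1$, we have $\log\big(s(a)/s(b)\big)=O(\mu^n)$
whenever $a\equiv b \bmod d^n$;
\item[(ii)] gluing the intervals in groups of $d$ reproduces the same ratios:
\begin{equation}\label{match}
s(a)=\frac{\ell_0+\dots+\ell_{d-1}}{\ell_{-d}+\dots+\ell_{-1}},
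\qquad\text{where }\ \frac{\ell_j}{\ell_{j-1}}=s(da+j)\ \text{ for } |j|<d .
\end{equation}
\end{enumerate}
For $d=2$, the \emph{matching condition} \eqref{match} reads
$$s(2a+1)=\frac{s(a)}{s(2a)}\Big(1+\frac1{s(2a-1)}\Big)-1 .$$
A positive function on the ring $C$ of $d$-adic integers that satisfies (i) and
(ii) is a \emph{H\"older solenoid function}.

We give new proofs of the three theorems of Pinto and Sullivan \cite{PS}, keeping
their numbering. The terms used in the first are defined in Section~\ref{dyn}.

\begin{theorem}\label{T1}
There are canonical bijections between $A(d)$ and each of the following sets:
\begin{enumerate}
\item[A)] the invariant, transversely H\"older affine structures on the leaves
of the $d$-adic solenoid;
\item[B)] the $C^r$ structures, $r>1$, for the map $E(t)=dt$ of the circle
$S=\R/\Z$;
\item[C)] the H\"older solenoid functions;
\item[D)] the affine classes of quasiperiodic tilings of $\R$ fixed by
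$d$-amalgamation;
\item[E)] the affine classes of quasiperiodic fixed grids of $\R$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{pT1}. The passage from A) to B) projects the affine
coordinates of the leaves to the circle, where they are called \emph{solenoidal
charts}.

The second theorem needs a metric on $C$. Let $a_n\in\{0,\dots,d^n-1\}$ be the
residue of $a\in C$ modulo $d^n$. Put $p_0=1$, $p_j=s(1)\cdots s(j)$, and
$$\delta_n(a)=\frac{p_{a_n}}{p_0+\dots+p_{d^n-1}},\qquad
\rho_s(a,b)=\inf\{\delta_n(a): n\ge0,\ a\equiv b \bmod d^n\}.$$
The \emph{cross ratio function} of $s$ is $cr(a)=(1+s(a))(1+1/s(a+1))$.

\begin{theorem}\label{T2}
Let $U$ be a structure for $E$, with solenoid function $s$. Its solenoidal charts
belong to $U$ and are as smooth as possible: if $U$ contains a $C^r$ atlas for
$E$, then the overlap maps and $E$ are $C^r$ in the solenoidal charts. In each
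line of Table~1 the two conditions are equivalent.
\end{theorem}

\begin{center}
\begin{tabular}{|c|c|}
\hline
Overlap maps and $E$ in solenoidal charts & Condition in the metric $\rho_s$\\
\hline\hline
$C^{1,\alpha}$, $0<\alpha\le1$ & $s$ is $\alpha$-H\"older\\ \hline
$C^{1,\alpha}$, $0<\alpha<1$ & $cr$ is $\alpha$-H\"older\\ \hline
$C^{1,\mathrm{Zygmund}}$ & $cr$ is Lipschitz\\ \hline
$C^{2,\alpha}$, $0<\alpha\le1$ & $cr$ is $(1+\alpha)$-H\"older\\ \hline
affine & $s(a)-s(b)=o(\rho_s(a,b))$\\ \hline
\end{tabular}

\medskip Table 1.
\end{center}

The proof is in Section~\ref{pT2}, where we also see that the last line forces
$s\equiv1$.

\begin{remark}
In \cite{PS} the second line is stated for $\alpha=1$ as well. That case is false
(Section~\ref{example}), and the third line replaces it. Our $\rho_s$ is the
ultra-metric $|\mathbf u|_s$ as described geometrically in \cite[\S2.8]{PS}; the
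closed formula printed there is never less than $1$ and cannot be meant
literally. The function $cr$ is a product, as in the body of \cite{PS}, and not
the quotient printed in its abstract.
\end{remark}

\subsection{Smoothness from distortion on a grid}\label{grids}

A \emph{grid} of a compact interval $I$ is a sequence of finite partitions of $I$
into closed intervals, the \emph{cells} of level $n$, for which there are
constants $B$ and $M$ with two properties. Adjacent cells of one level have
length ratio at most $B$. Each cell is the union of at least $2$ and at most $M$
cells of the next level, its \emph{children}. The endpoints of cells are
\emph{vertices}. With $\theta_0=1/(MB^{M-1})$ and $\theta=1-\theta_0$, a child
$Q'$ of $Q$ satisfies
\begin{equation}\label{child}
\theta_0|Q|\le|Q'|\le\theta|Q| .
\end{equation}

Let $h:I\to J$ be a homeomorphism, which we may take to be increasing, and let
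$h[x,y]=(h(y)-h(x))/(y-x)$ be its \emph{slope} between $x$ and $y$. For points in
increasing order, the \emph{logarithmic ratio distortion} and the \emph{cross
ratio distortion} are
$$\lrd(x,y,z)=\log\frac{h[y,z]}{h[x,y]},\qquad
\crd(x_0,x_1,x_2,x_3)=\log\frac{h[x_0,x_2]\,h[x_1,x_3]}{h[x_0,x_1]\,h[x_2,x_3]} .$$
If the gaps between the four points have lengths $\ell_1,\ell_2,\ell_3$, then $h$
multiplies $(1+\ell_2/\ell_1)(1+\ell_2/\ell_3)$ by $e^{\crd}$.

The map $h$ is \emph{quasisymmetric} if, for each $D\ge1$, $\lrd$ is bounded on
the triples with $D^{-1}\le(z-y)/(y-x)\le D$. It is \emph{uniformly
asymptotically affine} (uaa) if, on these triples, $\lrd\to0$ uniformly as
$z-x\to0$.

A bound \emph{on the grid} concerns only consecutive vertices of one level, and
$Q$ then denotes any cell between them.

\begin{theorem}\label{T3}
Let $h:I\to J$ be a homeomorphism, and fix a grid of $I$.
\begin{enumerate}
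\item[(i)] In each line of Table~2 the two conditions are equivalent.
\item[(ii)] In each of the last three lines of Table~3 the two conditions are
equivalent. In the first two lines the regularity implies the bound, and the
bound implies the regularity on every closed interval $K$ in the interior of $I$.
\end{enumerate}
Every differentiable class here includes the condition that $h'$ does not vanish
on $I$.
\end{theorem}

\begin{center}
\begin{tabular}[t]{|c|c|}
\hline
Regularity of $h$ & $\lrd$ on the grid\\ \hline\hline
quasisymmetric & $O(1)$\\ \hline
(uaa) & $o(1)$\\ \hline
$C^{1,\alpha}$, $0<\alpha\le1$ & $O(|Q|^\alpha)$\\ \hline
affine & $o(|Q|)$\\ \hline
\multicolumn{2}{c}{\rule{0pt}{3ex}Table 2.}
\end{tabular}
\qquad
\begin{tabular}[t]{|c|c|}
\hline
Regularity of $h$ & $\crd$ on the grid\\ \hline\hline
quasisymmetric & $O(1)$\\ \hline
(uaa) & $o(1)$\\ \hline
$C^{1,\alpha}$, $0<\alpha<1$ & $O(|Q|^\alpha)$\\ \hline
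$C^{1,\mathrm{Zygmund}}$ & $O(|Q|)$\\ \hline
$C^{2,\alpha}$, $0<\alpha\le1$ & $O(|Q|^{1+\alpha})$\\ \hline
\multicolumn{2}{c}{\rule{0pt}{3ex}Table 3.}
\end{tabular}
\end{center}

Theorem~\ref{T3} is proved in Section~\ref{smooth}, which does not depend on
Section~\ref{dyn}. In \cite{PS}, Table~3 has no Zygmund line and gives regularity
only in the interior of $I$.

The difficulty lies in Table~3. The proof in \cite{PS} expands $\crd$ in terms of
$\lrd$ with a quadratic error, and transports this expansion along and between
levels. To control the error it climbs from quasisymmetric to (uaa), to
$C^{1,\alpha}$, and to $C^{2,\alpha}$, arguing twice by contradiction. We use
instead the fact that an increasing M\"obius map satisfies
$h[x,y]=1/(u(x)u(y))$, where $u=1/\sqrt{h'}$ is affine. Lemma~\ref{key} is an
approximate form of this fact. Its errors are relative errors in a sum of
positive terms, so it needs no earlier estimate on $h$. No line of Table~3 is
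used to prove another.

Several ingredients are known. The quantity $h'(x)h'(y)/h[x,y]^2$ is used by
Sullivan \cite{Su} and by Hu and Sullivan \cite{HS} to pass from smoothness to
cross ratio bounds, and it gives the diamond shears of \v Sari\'c, Wang and
Wolfram \cite{SWW}. The role of the Zygmund class, and the argument for the first
line of Table~3, also go back to \cite{Su}; see \cite[Chapter IV]{MS}. The
algebra in Lemma~\ref{key} is that of Penner's lambda lengths, horocyclic lengths
and Ptolemy relation \cite{Pe}; \v Sari\'c \cite{Sa} used these lengths on the
Farey tessellation to characterize quasisymmetric and symmetric maps.
Lemma~\ref{camp} is classical, in the style of Campanato \cite{Ca}.
Section~\ref{dyn} writes the constructions of \cite{PS} (see also \cite{PS2}) in
explicit coordinates, and Lemma~\ref{series} is the usual bounded distortion
argument (compare \cite{SS}). What we believe to be new is Lemma~\ref{key} and its
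use to prove Table~3. None of the results of these papers is assumed below.

\subsection{Notation}

The class $C^{q,\alpha}$ consists of the functions whose $q$th derivative is
$\alpha$-H\"older; this means Lipschitz for $\alpha=1$ and continuous for
$\alpha=0$. By $C^r$ with $r>1$ we mean $C^\infty$ or any $C^{q,\alpha}$ with
$q+\alpha>1$.

For $0<\gamma\le2$, let $\Lambda^\gamma$ be the class of continuous functions on
$I$ that, on each subinterval $L$, are within $O(|L|^\gamma)$ of an affine
function. We take $\Lambda^1$ as the definition of the Zygmund class, and
$h\in C^{1,\mathrm{Zygmund}}$ means $h'\in\Lambda^1$.

Estimates written with $O$ and $o$ are uniform in the points, cells and levels
involved. We write $x\asymp y$ when $x=O(y)$ and $y=O(x)$. For functions,
$F\sim G$ means that $F=cG+c'$ with constants $c>0$ and $c'$.

\section{Expanding circle maps and solenoid functions}\label{dyn}

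Here we deduce Theorems~\ref{T1} and~\ref{T2} from Theorem~\ref{T3}.

\subsection{Structures on the circle and on the solenoid}

\begin{defn}
A finite atlas of $S$ is a \emph{$C^r$ atlas for $E$} if the overlap maps and the
local expressions of $E$ are $C^r$ local diffeomorphisms, and the charts are
locally quasisymmetric functions of $t$. A \emph{structure} for $E$ is an
equivalence class of such atlases, with any $r>1$. Two atlases are equivalent
when their charts are $C^{1,\eps}$ compatible for some $\eps>0$.
\end{defn}

The \emph{solenoid} is the space of backward orbits $(x_n)_{n\ge0}$ of $E$. We
parametrize it by $(a,t)\in C\times\R$, setting $x_n=(a_n+t)/d^n \bmod 1$. The
identifications are generated by $(a+1,t)=(a,t+1)$, the leaves are the lines
$\{a\}\times\R$, and the dynamics is $(a,t)\mapsto(da,dt)$. An affine structure
on a line is a global coordinate, given up to affine maps. So the objects in A)
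take the following form.

\begin{defn}
An invariant, transversely H\"older affine structure, or \emph{(thca) family}, is
a family $(H_a)_{a\in C}$ of continuous strictly increasing functions on $\R$,
with $H_a(0)=0$ and $H_a(1)=1$, such that
\begin{equation}\label{inv}
H_{a+1}(t)\sim H_a(t+1),\qquad H_{da}(dt)\sim H_a(t),
\end{equation}
and such that the leaf ratios
$R_a(x,y,z)=\dfrac{H_a(z)-H_a(y)}{H_a(y)-H_a(x)}$ satisfy, for some $\mu<1$,
\begin{equation}\label{trans}
R_b(x,y,z)=R_a(x,y,z)\,e^{O(\mu^m)}\qquad\text{if } a\equiv b \bmod d^m,
\end{equation}
uniformly for $x<y<z$ in each bounded interval.
\end{defn}

The \emph{solenoidal charts} are the restrictions of the $H_a$ to intervals of
length less than $1$, up to affine maps. By \eqref{inv}, the overlap maps and the
local expressions of $E$ in these charts are, up to affine maps, the restrictions
of the maps
$$h_{ab}=H_b\circ H_a^{-1}.$$

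\subsection{Solenoid functions and solenoidal charts}

\begin{lemma}\label{family}
The formula $s(a)=R_a(-1,0,1)$ is a bijection from (thca) families to H\"older
solenoid functions. The solenoidal charts of a family determine a structure for
$E$, and different families determine different structures.
\end{lemma}

\begin{proof}
Iterating \eqref{inv} gives
\begin{equation}\label{iter}
H_{d^na+k}(t)\sim H_a\big((t+k)/d^n\big)\qquad(n\ge0,\ k\in\Z),
\end{equation}
and hence
\begin{equation}\label{star}
R_a\Big(\frac{k-1}{d^n},\frac k{d^n},\frac{k+1}{d^n}\Big)=s(d^na+k).
\end{equation}
The cases $n=0,1$ give \eqref{match}, and \eqref{trans} makes $s$ H\"older.

Conversely, let $s$ be given. For each $n$, \eqref{star} and the normalization
define $H_a$ on $d^{-n}\Z$. The matching condition at the points $d^na+k$ says
that the definitions for $n$ and $n+1$ agree. Since $\log s$ is bounded, the
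intervals
$$Q_a(n,k)=\big[H_a(k/d^n),\,H_a((k+1)/d^n)\big]$$
form a grid of $[H_a(-N),H_a(N)]$ for each integer $N\ge1$. By \eqref{child}
their lengths tend to zero, so $H_a$ extends to a continuous strictly increasing
function. It is the only normalized solution of \eqref{star}, and this uniqueness
gives \eqref{inv}.

By \eqref{star}, the distortions of $h_{ab}$ on the two, or three, consecutive
cells beginning with $Q_a(n,k-1)$ are
\begin{equation}\label{dict}
\lrd=\log\frac{s(d^nb+k)}{s(d^na+k)},\qquad
\crd=\log\frac{cr(d^nb+k)}{cr(d^na+k)} .
\end{equation}
Let $a\equiv b\bmod d^m$. Then $\lrd=O(\mu^{m+n})$ at level $n$. The slope of
$h_{ab}$ is $1$ on $[0,1]$, so it is $e^{O(\mu^m)}$ on the $2N$ cells of level
$0$. The slope on a cell of level $n$ is a weighted mean of the slopes on its
children, so passing to a child multiplies it by $e^{O(\mu^{m+n})}$. Thus the
slope is $e^{O(\mu^m)}$ on every cell. By averaging and continuity,
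\begin{equation}\label{bilip}
h_{ab}[x,y]=e^{O(\mu^m)}\qquad\text{for all distinct } x,y\in H_a([-N,N]),
\end{equation}
uniformly in $a$ and $b$. This proves \eqref{trans}.

Choose $0<\eps\le1$ with $\theta_0^\eps\ge\mu$. Then $h_{ab}$ has
$\lrd=O(|Q|^\eps)$ on the grid, so it is a $C^{1,\eps}$ diffeomorphism by
Table~2. By \eqref{star} and Table~2, each $H_a$ is locally quasisymmetric. Hence
the solenoidal charts determine a structure.

If a second family $(\widehat H_a)$ determines the same structure, then
$\widehat H_0\circ H_0^{-1}$ is a $C^1$ diffeomorphism near $0$. For fixed
$k\in\Z$, its $\lrd$ on $Q_0(n,k-1)$ and $Q_0(n,k)$ therefore tends to $0$ as
$n\to\infty$. By \eqref{star} it equals $\log(\hat s(k)/s(k))$ for every $n$.
So $\hat s=s$ on $\Z$, and hence on $C$.
\end{proof}

\subsection{Sequences, tilings and fixed grids}

A \emph{tiling} is a sequence $(T_m)_{m\in\Z}$ of consecutive closed intervals
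covering $\R$, whose ratios $r_m=|T_{m+1}|/|T_m|$ are bounded away from $0$ and
$\infty$. The ratios determine its affine class. It is \emph{quasiperiodic} if
$r_j-r_k=O(\mu^n)$ for $j\equiv k\bmod d^n$, with $\mu<1$. Its
\emph{$d$-amalgamation} has the tiles $T_{d(m-1)+1}\cup\dots\cup T_{dm}$, and the
tiling is \emph{fixed} if these have the same ratios $r_m$. A \emph{quasiperiodic
fixed grid} is a sequence of quasiperiodic tilings with the same ratios, each the
amalgamation of the next.

\begin{lemma}\label{tiling}
The formula $r_m=s(m)$ identifies H\"older solenoid functions with the elements
of $A(d)$, with the classes in D), and with the classes in E).
\end{lemma}

\begin{proof}
In each of the three cases, $\log r_m$ is a H\"older function on a dense subset
of $C$, and the ratios satisfy \eqref{match}. So they extend uniquely to a
H\"older solenoid function. They also determine the object, up to an affine map;
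for a grid, the first tiling and the ratios determine all the subdivisions.

Conversely, $s$ restricts to an element of $A(d)$. By \eqref{star}, the intervals
$T_m=Q_0(n,m-1)$ have ratios $s(m)$ for every $n$. They cover $\R$, because
$H_0(dt)=H_0(d)H_0(t)$ and $H_0(d)>1$. They give the required tiling and grid.
\end{proof}

\subsection{Maximal smoothness of solenoidal charts}

\begin{lemma}\label{series}
For every $C^r$ atlas for $E$, with $r>1$, there is a (thca) family whose
solenoidal charts are $C^r$ compatible with that atlas.
\end{lemma}

\begin{proof}
Patch the length elements of the charts by a partition of unity, and integrate.
After scaling, this gives a coordinate $\phi:\R\to\R$ that is $C^r$ compatible
with the atlas, with $\phi(0)=0$ and $\phi(t+1)=\phi(t)+1$. Define $f$ by
$f(\phi(t))=\phi(dt)$. It is a $C^r$ diffeomorphism, and $\psi=\log f'$ has
period $1$. For $a\in C$ put $g_n(x)=f^{-n}(x+a_n)$, so that
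\begin{equation}\label{branch}
g_n(\phi(t))=\phi\big((a_n+t)/d^n\big).
\end{equation}
Another integer representative of $a$ modulo $d^n$ would change $g_n$ only by an
integer constant. The chain rule therefore gives
$$\Sigma_n(x):=\log\frac{g_n'(x)}{g_n'(0)}
=\sum_{j=1}^n\big(\psi(g_j(0))-\psi(g_j(x))\big).$$

We work on $X=[-N,N]$, with estimates uniform in $a$. Since $\phi$ is locally
quasisymmetric, it carries the $d$-adic intervals to a grid. So
$|g_j(X)|=O(\theta^j)$ by \eqref{branch} and \eqref{child}. As $\psi$ is
H\"older, the terms of the sum are exponentially small, and $\Sigma_n$ converges
uniformly to a function $\Sigma$. In particular $g_n'\asymp g_n'(0)$ on $X$, and
the mean value theorem gives $g_n'=O(\theta^n)$.

Let $f$ be $C^{q,\alpha}$. By the last bound, the series converges in
$C^{0,\alpha}$. Suppose that it converges in $C^{i,\alpha}$, with $i\le q-2$.
Then $g_n'=g_n'(0)e^{\Sigma_n}$ has $C^{i,\alpha}$ norm $O(\theta^n)$, and so
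does $(\psi\circ g_n)'=(\psi'\circ g_n)\,g_n'$. Hence the series converges in
$C^{i+1,\alpha}$. By induction, $\Sigma\in C^{q-1,\alpha}$. Define
\begin{equation}\label{limit}
H_a(\phi^{-1}(x))=\lim_{n\to\infty}\frac{g_n(x)-g_n(0)}{g_n(1)-g_n(0)}
=\frac{\int_0^xe^{\Sigma}}{\int_0^1e^{\Sigma}} .
\end{equation}
This is a $C^{q,\alpha}$ function of $x$ with positive derivative. The relations
\eqref{inv} follow from \eqref{branch}. If $a\equiv b\bmod d^m$, the series for
$a$ and for $b$ have the same first $m$ terms, and this gives \eqref{trans}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{pT1}

Lemma~\ref{family} identifies A) with C), and maps A) injectively into B). This
map is onto by Lemma~\ref{series}. Lemma~\ref{tiling} identifies C) with $A(d)$,
D) and E). \qed

\subsection{Proof of Theorem \ref{T2}}\label{pT2}

By Lemma~\ref{family}, all the atlases in $U$ lead to the same family in
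Lemma~\ref{series}. This proves the assertions that precede the table.

We next compare $\rho_s$ with lengths of cells. By \eqref{star},
$\delta_n(a)=|Q_0(n,a_n)|$. For $0\le k<d^n$, formula \eqref{iter} and the case
$m=0$ of \eqref{bilip} give
$$|Q_a(i+n,\,d^nj+k)|=|Q_a(i,j)|\;|Q_{d^ia+j}(n,k)|\asymp|Q_a(i,j)|\;\delta_n(k).$$
Take first $i=0$. Then take the subscript $a$ to be $0$, with $0\le j<d^i$. We
obtain
\begin{equation}\label{sizes}
|Q_a(n,k)|\asymp\delta_n(k)\quad\text{for } |k|\le Nd^n,
\qquad\qquad \delta_{n+i}(a)=O\big(\theta^i\delta_n(a)\big)\quad\text{for } a\in C.
\end{equation}
In particular $\rho_s(a,b)\asymp\delta_n(a)$, where $n$ is the largest integer
with $a\equiv b\bmod d^n$. Let $F$ be $s$ or $cr$. Since $\log F$ is bounded, $F$
is $\gamma$-H\"older for $\rho_s$ exactly when
\begin{equation}\label{osc}
\log\big(F(b)/F(a)\big)=O\big(\delta_n(a)^\gamma\big)
\qquad\text{whenever } a\equiv b\bmod d^n .
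\end{equation}

If \eqref{osc} holds, then by \eqref{dict} and \eqref{sizes} the corresponding
distortion of every $h_{ab}$ is $O(|Q|^\gamma)$ on the grid of each interval
$H_a([-N,N])$. Conversely, assume this bound only for the maps $h_{0j}$ with
$0\le j<d$. Since $a_{m+1}=d^mj+a_m$ for such a $j$, \eqref{dict} and
\eqref{sizes} give
\begin{equation}\label{tele}
\log\frac{F(a)}{F(a_n)}=\sum_{m\ge n}\log\frac{F(a_{m+1})}{F(a_m)}
=\sum_{m\ge n}O\big(\delta_m(a)^\gamma\big)=O\big(\delta_n(a)^\gamma\big),
\end{equation}
and \eqref{osc} follows. Theorem~\ref{T3} now yields the first four lines of
Table~1.

If $s(a)-s(b)=o(\rho_s(a,b))$, then in the same way $h_{ab}$ has $\lrd=o(|Q|)$,
so it is affine. If every $h_{ab}$ is affine, then all the $H_a$ coincide and $s$
is a constant $c$. In that case \eqref{match} reads $c=c^d$, so $c=1$. \qed

\subsection{The endpoint $\alpha=1$}\label{example}

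We construct a structure for which $cr$ is Lipschitz but the overlap maps are not
$C^{1,1}$.

The function $\omega(x)=x\log|x|$ is in $\Lambda^1$. Indeed, the identity
$\omega(\ell x)=\ell\omega(x)+x\ell\log\ell$ reduces this to a uniform bound on
intervals of length $1$, which holds because $\omega$ is continuous and
$|\omega''(x)|\le1$ for $|x|\ge1$. Choose a function $\tilde\omega$ of period $1$
that equals $\omega$ near $0$, is smooth off $\Z$, vanishes at distance at least
$1/(4d)$ from $\Z$, and has integral zero on both $[-\frac12,0]$ and
$[0,\frac12]$. Define $f$ by
$$f(0)=0,\qquad f'(x)=d+\eta\,\tilde\omega(x-1/d),$$
with $\eta>0$ so small that $\min f'>1$. Then $f(x+1)=f(x)+d$ and $f(1/d)=1$,
and $f^{-1}(y)=y/d$ for $|y|\le3/4$.

Since $\log f'$ is H\"older and $f^{-1}$ is a contraction, $\log(f^{-n})'$ has
uniformly bounded oscillation on intervals of length $2$. So the points
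$f^{-n}(k)$, $k\in\Z$, are the vertices of a grid. By Table~2, the map
$k/d^n\mapsto f^{-n}(k)$ extends to a locally quasisymmetric coordinate $\phi$.
This defines a structure in which $E$ becomes $f$.

Let $j\ge0$ be an integer. Because $f^{-1}$ is linear near $0$, the limit
\eqref{limit} for $a=j$ is attained after finitely many steps on any bounded
interval. There $h_{0j}$ is a finite composition of affine maps, $f$ and
$f^{-1}$. The map $f$ is bi-Lipschitz and has $\crd=O(x_3-x_0)$ on all quadruples
(Lemma~\ref{crdsmooth}), and $\crd$ adds under composition. So $h_{0j}$ has
$\crd=O(|Q|)$, and $cr$ is Lipschitz by \eqref{tele}. Near $0$, however,
$H_0(\phi^{-1}(x))\sim x$ and $H_1(\phi^{-1}(x))\sim f^{-1}(x+1)$. Since $f'$ is
not Lipschitz near $1/d$, the overlap map $h_{01}$ is not $C^{1,1}$.

\section{Distortion on a grid and smoothness}\label{smooth}

Fix $h:I\to J$ and a grid of $I$. For a cell $Q$, let $Q^*$ be the union of $Q$
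and its neighbours of the same level. We shall use the following observation:
\begin{equation}\label{cover}
\text{every short interval $L\subset I$ lies in some $Q^*$ with $|Q|\asymp|L|$.}
\end{equation}
To see this, take a cell of least level contained in $L$, and let $Q$ be its
parent. Then $L$ meets $Q$ and contains no neighbour of $Q$, so $L\subset Q^*$ and
$\theta_0|Q|\le|L|\le(1+2B)|Q|$. The level of $Q$ tends to infinity as $|L|\to0$.

\subsection{Approximation by affine functions}

\begin{lemma}\label{camp}
We have $\Lambda^\gamma=C^{0,\gamma}$ for $0<\gamma<1$, and
$\Lambda^\gamma=C^{1,\gamma-1}$ for $1<\gamma\le2$. For $0<\gamma\le2$, every real
power of a positive function in $\Lambda^\gamma$ is in $\Lambda^\gamma$.
\end{lemma}

\begin{proof}
Approximation by a constant, or by a tangent line, shows that the H\"older classes
lie in $\Lambda^\gamma$. Conversely, let $f\in\Lambda^\gamma$, and write $f[L]$
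for its slope between the endpoints of $L$. If $L'\subset L$ and $|L'|\ge|L|/2$,
then $f[L']-f[L]=O(|L|^{\gamma-1})$, since both slopes are that close to the
slope of the affine approximation on $L$. For arbitrary $L'\subset L$, pass from
$L'$ to $L$ through nested intervals, doubling the length at each step except
perhaps the last. Summing gives
$$f[L']-f[L]=O(|L'|^{\gamma-1})\quad\text{if }\gamma<1,\qquad
f[L']-f[L]=O(|L|^{\gamma-1})\quad\text{if }\gamma>1.$$
The first estimate, with $L=I$, says that $f$ is $\gamma$-H\"older. By the second,
the difference quotients at each point $x$ converge, and
$f'(x)=f[L]+O(|L|^{\gamma-1})$ for $x\in L$. So $f'$ is $(\gamma-1)$-H\"older.

The assertion on powers is now clear for $\gamma\ne1$. For $\gamma=1$ we have
$f\in\Lambda^{1/2}=C^{0,1/2}$. On an interval $L$ containing $x$, Taylor's formula
then gives $f^p=f(x)^p+pf(x)^{p-1}(f-f(x))+O(|L|)$.
\end{proof}

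\begin{lemma}\label{sum}
Let $0<\gamma\le2$, and let $f_n$ be continuous functions on $I$. Suppose that for
all large $n$ and each cell $Q$ of level $n$ there is an affine function $P$ such
that $f_n$ and $f_{n+1}$ are both $P+O(|Q|^\gamma)$ on $Q^*$. Then $f_n$ converges
uniformly to a function $f\in\Lambda^\gamma$.
\end{lemma}

\begin{proof}
By \eqref{child}, $f_{n+k+1}-f_{n+k}=O(\theta^{k\gamma}|Q|^\gamma)$ on $Q^*$. So
the limit exists and equals $P+O(|Q|^\gamma)$ on $Q^*$. Now use \eqref{cover} for
short intervals, and the boundedness of $f$ for the others.
\end{proof}

\subsection{A discrete version of $1/\sqrt{h'}$}

For distinct $x,y,z\in I$, put
$$w(x;y,z)=\sqrt{\frac{h[y,z]}{h[x,y]\,h[x,z]}} .$$
This is $1/\sqrt{g'(x)}$ for the M\"obius map $g$ that agrees with $h$ at $x$, $y$
and $z$. From now on we ignore the levels with fewer than three cells. At a vertex
$x$ of level $n$, set $u_n(x)=w(x;y,z)$, where $y$ and $z$ are the adjacent
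vertices of that level, or the next two if $x$ is an endpoint of $I$. Extend $u_n$
affinely over each cell of level $n$. It is a positive continuous function on $I$.

\begin{lemma}\label{key}
There is $\eps_0>0$ with the following property. Let $Q$ be a cell of level $n$.
Let $X$ be the set of vertices of level $n+1$ lying in $Q$ or in one of the three
nearest cells of level $n$ on either side. Suppose that
$|\crd|\le\eps\le\eps_0$ on every four consecutive points of $X$. Then there is an
affine function $P$, positive on $Q^*$, such that
\begin{equation}\label{affine}
u_n=P\,e^{O(\eps)}\quad\text{and}\quad u_{n+1}=P\,e^{O(\eps)}\qquad\text{on }Q^* .
\end{equation}
Moreover, the endpoints $x,y$ of $Q$ satisfy
\begin{equation}\label{slope}
h[x,y]\,u_n(x)\,u_n(y)=e^{O(\eps)} .
\end{equation}
The number $\eps_0$ and the implied constants depend only on $B$ and $M$.
\end{lemma}

\begin{proof}
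\emph{First part: all cross ratios in $X$ are nearly preserved.} For distinct
$x,y,z,t\in X$, the map $h$ multiplies the cross ratio
$\chi=\frac{(x-z)(y-t)}{(x-t)(y-z)}$ by $e^{\Delta}$, where
$$\Delta(x,y;z,t)=\log\frac{h[x,z]\,h[y,t]}{h[x,t]\,h[y,z]} .$$
We claim that $\Delta=O(\eps)$. The set $X$ has at most $7M+1$ points, so all its
distances are comparable. Hence $\chi$ stays in a fixed compact subset of
$\R\setminus\{0,1\}$. Reordering the four points replaces $\chi$ by one of the six
functions generated by $1/\chi$ and $1-\chi$, which are smooth and nonzero on
$\R\setminus\{0,1\}$. So, for small $\eps$, the claim for one ordering of a
quadruple implies it for all orderings.

For consecutive points the claim is the hypothesis, since
$\crd(x_0,x_1,x_2,x_3)=\Delta(x_0,x_3;x_2,x_1)$. For any other quadruple, call the
extreme points $z,t$ and the inner points $x,y$. Choose a fifth point $p\in X$
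between $z$ and $t$. Then
$$\Delta(x,y;z,t)=\Delta(x,y;z,p)+\Delta(x,y;p,t),$$
and both quadruples on the right span fewer points of $X$. The claim follows by an
induction with at most $7M$ steps.

\smallskip
\emph{Second part: the slopes factor.} The definition of $w$ gives
$$\frac{w(x;y,t)}{w(x;y,z)}=e^{\Delta(x,y;z,t)/2},\qquad
h[x,y]\,w(x;y,z)\,w(y;x,z)=1 .$$
By the first identity and the symmetry of $w$ in its last two arguments,
$w(x;y,z)$ does not depend on $y,z\in X$, up to a factor $e^{O(\eps)}$. Write
$v=u_{n+1}$. It follows that $u_n=v\,e^{O(\eps)}$ at the vertices of level $n$ in
$Q^*$. By the second identity,
\begin{equation}\label{factor}
h[x,y]\,v(x)\,v(y)=e^{O(\eps)}\qquad\text{for distinct } x,y\in X\cap Q^* .
\end{equation}
These two facts give \eqref{slope}.

\smallskip
\emph{Third part: the factor is nearly affine.} Write $Q^*=[x,z]$, and let $P$ be
the affine function equal to $v$ at $x$ and $z$. For $y\in X$ between $x$ and $z$,
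$$(z-x)\,h[x,z]=(y-x)\,h[x,y]+(z-y)\,h[y,z].$$
Multiply by $v(x)v(y)v(z)$ and use \eqref{factor}. All the terms are positive, so
$$(z-x)\,v(y)=e^{O(\eps)}\big((y-x)\,v(z)+(z-y)\,v(x)\big)=e^{O(\eps)}(z-x)\,P(y).$$
Thus each estimate in \eqref{affine} holds at the vertices of its level. It holds
between them by linear interpolation.
\end{proof}

\subsection{Quasisymmetric and (uaa) homeomorphisms}

\begin{lemma}\label{lrdqs}
The map $h$ is quasisymmetric if and only if $\lrd=O(1)$ on the grid. It is (uaa)
if and only if $\lrd=o(1)$ on the grid.
\end{lemma}

\begin{proof}
The bounds follow from the definitions with $D=B$. For the converses, let
$\lambda_m$ be the largest $|\lrd|$ at level $m$. Take a short triple $x<y<z$ with
$D^{-1}\le(z-y)/(y-x)\le D$, and apply \eqref{cover} to $[x,z]$ to get a cell $Q$
of some level $n$. There are at most $3M^k$ cells of level $n+k$ in $Q^*$. Their
lengths are $O(\theta^k(z-x))$, and the logarithms of their slopes differ by at
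most $3M^k\lambda_{n+k}$. Each of $[x,y]$ and $[y,z]$ is a union of such cells and
at most two parts of such cells. Since $h$ is monotone, for $k\ge k_0(B,M,D)$ we
get
$$|\lrd(x,y,z)|\le3M^k\lambda_{n+k}+O(\theta^k).$$
If $\lambda_m$ is bounded, take $k=k_0$; the triples that are not short form a
compact set. If $\lambda_m\to0$, let $z-x\to0$ and then $k\to\infty$.
\end{proof}

\begin{lemma}\label{crdqs}
If $h$ is quasisymmetric, then $\crd=O(1)$ on the grid, and if $h$ is (uaa), then
$\crd=o(1)$ on the grid. Both converses hold on every closed interval $K$ in the
interior of $I$.
\end{lemma}

\begin{proof}
For $x<y<z$, the slope $h[x,z]$ lies between $h[x,y]$ and $h[y,z]$. Hence
$$|\crd(x_0,x_1,x_2,x_3)|\le|\lrd(x_0,x_1,x_2)|+|\lrd(x_1,x_2,x_3)|,$$
which gives the bounds. For the converses, enlarge $K$ within the interior of $I$
to a union of cells. From some level on, the cells in $K$ form a grid of $K$, and
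by Lemma~\ref{lrdqs} it is enough to estimate $\lrd$ on that grid.

Suppose that $\crd=O(1)$. Then $(1+\ell_2/\ell_1)(1+\ell_2/\ell_3)$ is bounded,
where the $\ell_i$ are the lengths of the images of three consecutive cells. So
$\ell_2/\ell_1$ and $\ell_2/\ell_3$ are bounded. Every cell in $K$ is the middle
one of such a triple. Hence adjacent cells in $K$ have comparable images, and
$\lrd=O(1)$.

Suppose that $\crd=o(1)$. Fix $k\ge1$, and let $x<y<z$ be consecutive vertices of
level $n+k$ in $K$. For large $n$, a cell $Q$ of level $n$ containing $y$ has two
neighbours. Lemma~\ref{key}, used at the levels $n,\dots,n+k$, gives
$u_{n+k}=Pe^{o(1)}$ on $Q^*$ and
$$\lrd(x,y,z)=\log\frac{u_{n+k}(x)}{u_{n+k}(z)}+o(1)=\log\frac{P(x)}{P(z)}+o(1)
\qquad(n\to\infty).$$
Since $P$ is affine and positive on $Q^*$, we have
$|P'|/P(t)\le1/\operatorname{dist}(t,\partial Q^*)$. The interval $[x,z]$ has
length $O(\theta^k|Q|)$, and its distance from $\partial Q^*$ is at least
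$\theta_0|Q|/B$. So $\lrd(x,y,z)=O(\theta^k)+o(1)$. Let $n\to\infty$ and then
$k\to\infty$.
\end{proof}

\subsection{Diffeomorphisms}

Let $h_n$ be the function that agrees with $h$ at the vertices of level $n$ and is
affine on the cells of that level. Then $h_n\to h$ uniformly.

\begin{lemma}\label{lrdsmooth}
Let $0<\alpha\le1$. The map $h$ is a $C^{1,\alpha}$ diffeomorphism if and only if
$\lrd=O(|Q|^\alpha)$ on the grid. It is affine if and only if $\lrd=o(|Q|)$ on the
grid.
\end{lemma}

\begin{proof}
The bounds follow from the mean value theorem. Suppose that $\lrd=O(|Q|^\alpha)$.
The slope on a cell is a weighted mean of the slopes on its children. So, for $Q$
of level $n$, all the slopes of $h_n$ and $h_{n+1}$ in $Q^*$ agree up to a factor
$e^{O(|Q|^\alpha)}$. Summing over the levels shows that all slopes lie between two
positive constants. Hence $h_n$ and $h_{n+1}$ are $P+O(|Q|^{1+\alpha})$ on $Q^*$,
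where $P$ is the affine function equal to $h_n$ on $Q$. Lemmas~\ref{sum}
and~\ref{camp} give $h\in C^{1,\alpha}$, and $h'>0$ by the lower bound on slopes.

If $\lrd=o(|Q|)$, then the sum of $|\lrd|$ over a whole level tends to zero. So
the slopes of $h_n$ tend uniformly to $|J|/|I|$, and $h$ is affine.
\end{proof}

\begin{lemma}\label{crdsmooth}
For $0<\gamma\le2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\crd=O(|Q|^\gamma)$ on the grid;
\item[(ii)] $h$ is a $C^1$ diffeomorphism on $I$, and $h'\in\Lambda^\gamma$;
\item[(iii)] $\crd(x_0,x_1,x_2,x_3)=O((x_3-x_0)^\gamma)$ for all
$x_0<x_1<x_2<x_3$ in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). At all large levels, Lemma~\ref{key} applies with
$\eps=O(|Q|^\gamma)$. By \eqref{affine}, $\log(u_{n+1}/u_n)=O(\theta^{n\gamma})$ on
$I$, so the $u_n$ lie between two positive constants. Therefore \eqref{affine}
says that $u_n$ and $u_{n+1}$ are $P+O(|Q|^\gamma)$ on $Q^*$. By Lemma~\ref{sum},
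$u_n$ converges uniformly to a positive function $u\in\Lambda^\gamma$. By
\eqref{slope}, the step functions $h_n'$ converge uniformly to $u^{-2}$.
Integrating gives $h'=u^{-2}$, and (ii) follows from Lemma~\ref{camp}.

Assume (ii). Then $u=1/\sqrt{h'}$ is in $\Lambda^\gamma$. On a short interval $L$
we thus have $u=Pe^{O(|L|^\gamma)}$, with $P$ affine and positive. For $x<y$ in
$L$,
$$h[x,y]=\frac{e^{O(|L|^\gamma)}}{y-x}\int_x^yP^{-2}
=\frac{e^{O(|L|^\gamma)}}{P(x)P(y)} .$$
The values of $P$ cancel in $\crd$, which proves (iii) for short quadruples. On
the others $\crd$ is bounded, because $h$ is bi-Lipschitz. Finally, (i) is a
special case of (iii).
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Lemmas~\ref{lrdqs} and~\ref{lrdsmooth} give Table~2. Lemma~\ref{crdqs} gives the
first two lines of Table~3. In view of Lemma~\ref{camp}, the last three lines are
the cases $\gamma=\alpha$, $\gamma=1$ and $\gamma=1+\alpha$ of
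Lemma~\ref{crdsmooth}. \qed

\end{document}
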